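# A short proof of anti-spherical Kazhdan–Lusztig positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libedinsky and Williamson proved that Deodhar's parabolic Kazhdan–Lusztig polynomials of sign type have non-negative coefficients, for every Coxeter system and every standard parabolic subgroup. We deduce this from the ordinary theory of Soergel bimodules by one short induction, whose inductive step is the snake lemma. Brenti's monotonicity conjecture and the categorification and localization theorems for the anti-spherical category also follow.

## 1. Introduction

Let $(W,S)$ be a Coxeter system and let $I\subseteq S$ be any subset. Write ${}^IW$ for the set of minimal representatives of $W_I\backslash W$. Let $H$ be the Hecke algebra over $\mathcal L=\mathbb Z[v^{\pm1}]$, with standard basis $h_x$ and Kazhdan–Lusztig basis $b_x$. We normalize by $(h_s+v)(h_s-v^{-1})=0$ and $b_s=h_s+v$.

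The *anti-spherical module* is $N=\mathcal L\otimes_{H_I}H$, where $h_t$ acts on $\mathcal L$ by $-v$ for $t\in I$. Put $\pi(h)=1\otimes h$. The elements $n_y=\pi(h_y)$, $y\in{}^IW$, form a basis of $N$. For $x\in{}^IW$ there is a unique self-dual element
$$d_x=\sum_y n^I_{y,x}\,n_y\ \in\ n_x+\sum_y v\mathbb Z[v]\,n_y;$$
see [D, S1].

**Theorem 1** (Libedinsky–Williamson). *For all $(W,S)$, all $I\subseteq S$ and all $x,y\in{}^IW$, the polynomial $n^I_{y,x}$ has non-negative coefficients. If $I'\subseteq I$, then $n^I_{y,x}\le n^{I'}_{y,x}$ coefficientwise.*

### Previous proofs

For Weyl groups of symmetrizable Kac–Moody algebras, positivity was obtained geometrically by Kashiwara–Tanisaki [KT] (for finite $W_I$) and Grojnowski–Haiman [GH]. Riche–Williamson [RW] categorified $N$ for affine Weyl groups. For arbitrary $W$, the case $I=\varnothing$ is the theorem of Elias–Williamson [EW1]. I know of two proofs of positivity in general. Both build on [S2] and [EW1], as ours does.

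* Libedinsky and Williamson [LW] work in a quotient of the diagrammatic Hecke category. They compute the endomorphisms of the unit object by an induction on diagrams. They then localize, and analyse the localization with Rouquier complexes. Finally they prove that anti-spherical light leaves are independent, by triangularity in the path dominance order.
* Xie and Zhou [XZ] prove the stronger statement that $b_x$ is positive in the Grojnowski–Haiman hybrid basis (see also [W]). They filter a Soergel bimodule by cosets and identify the subquotients. The key step is a splitting theorem, proved using $\mathrm{Ext}^1$ between standard bimodules and a modified bimodule structure.

Hazi [H2] extends the categorification in [LW] to all realizations, taking the basis theorem of [LW] as input.

### What is new

Theorem 1 is not new; the proof is. For bimodules $M,M'$ over Soergel's polynomial ring $R$, put
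$$\operatorname{Hom}_I(M,M')=\operatorname{Hom}(M,M')\big/J(M,M').$$
Here $J(M,M')$ is spanned by the maps that factor through some $B_t\otimes_R X$, with $t\in I$ and $X$ a bimodule. On Soergel bimodules this is the quotient used in [LW]. The idea is to apply it also to the standard bimodules $\nabla_y$, which in general are not Soergel bimodules. Let $R_I=R/(\alpha_t:t\in I)$. The remaining notation is recalled in §2.

**Theorem 2.** *For every Soergel bimodule $B$ and every $y\in{}^IW$, the space $\operatorname{Hom}_I(B,\nabla_y)$ is a graded free $R_I$-module, and*
$$\pi(\operatorname{ch}B)=\sum_{y\in{}^IW}\operatorname{grk}\operatorname{Hom}_I(B,\nabla_y)\;n_y .$$

Theorems 1 and 2 are proved in §3. The proof uses no diagrammatics, light leaves, localization, Rouquier complexes, support filtrations or Ext groups. Its only substantial inputs are statements (A) and (B) below, neither of which involves $I$. In §4 we derive the other two main theorems of [LW].

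The argument is modelled on the classical treatment of parabolic Verma modules by wall-crossing and Zuckerman functors. The use of the root $y(\alpha_s)$, which is non-zero in $R_I$, is taken from [LW].

## 2. Background

### 2.1. The module $N$

The map $\pi$ commutes with duality, and $\pi(h_{zy})=(-v)^{\ell(z)}n_y$ for $z\in W_I$ and $y\in{}^IW$. So $\pi(b_x)$ has the defining properties of $d_x$:
$$\pi(b_x)=d_x\qquad(x\in{}^IW).\tag{1}$$
In particular $n^I_{y,x}$ depends only on the finitely many generators occurring in $x$. We may therefore assume that $S$ is finite.

For $y\in{}^IW$ and $s\in S$, either $ys\in{}^IW$ or $ys=ty$ for some $t\in I$. If $(\sum p_yn_y)\,b_s=\sum p'_yn_y$, then by [S1, §3]
$$\begin{aligned}
&p'_y=0 &&\text{if } ys\notin{}^IW,\\
&p'_y=vp_y+p_{ys},\quad p'_{ys}=v^{-1}p'_y &&\text{if } y<ys\text{ and both lie in }{}^IW.
\end{aligned}\tag{2}$$
For $I=\varnothing$ this describes multiplication by $b_s$ in $H$.

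### 2.2. Soergel bimodules

Let $V=\mathfrak h^*$, where $\mathfrak h$ is the real reflection faithful representation used in [S2, EW1]. The simple roots $\alpha_s\in V$ are linearly independent and span the geometric representation. Let $R=\operatorname{Sym}V$, with $V$ in degree 2. Then $R_I$ is a polynomial ring, and we have the *parabolic property*:

**(P)** *If $y,ys\in{}^IW$, then $y(\alpha_s)\ne0$ in $R_I$.*

To see this, we may assume $y<ys$, so that $y(\alpha_s)$ is a positive root. Suppose $y(\alpha_s)=\sum_{t\in I}c_t\alpha_t$. Then $c_t\geq0$ and $\alpha_s=\sum c_t\,y^{-1}(\alpha_t)$. Each root $y^{-1}(\alpha_t)$ is positive, because $y\in{}^IW$. Hence one of them equals $\alpha_s$. This gives $ys=ty\notin{}^IW$, a contradiction.

Let $\mathcal C$ be the category of graded $R$-bimodules that are finitely generated on each side. We write $MM'=M\otimes_RM'$ and $M(1)^i=M^{i+1}$. The symbol $\operatorname{Hom}$ denotes maps of all degrees, viewed as a graded left $R$-module. A free module with a basis in degrees $k_1,\dots,k_r$ has graded rank $\operatorname{grk}=\sum v^{k_i}$.

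Let $R_y$ be $R$ with the right action $m\cdot f=m\,y(f)$, so that $R_xR_y\cong R_{xy}$. Put
$$\nabla_y=R_y(\ell(y)),\qquad B_s=R\otimes_{R^s}R(1).$$
A word $\underline x=(s_1,\dots,s_m)$ gives the *Bott–Samelson bimodule* $B_{\underline x}=B_{s_1}\cdots B_{s_m}$. *Soergel bimodules* are the summands of finite sums of shifts of these. They form a monoidal category $\mathcal H$, with split Grothendieck ring $[\mathcal H]$.

We use two published theorems.

**(A)** (Soergel [S2, Theorems 1.10 and 5.15]; see also [EW1, Theorem 3.6].) *There is a ring isomorphism $\operatorname{ch}:[\mathcal H]\to H$ with $\operatorname{ch}R(1)=v$ and $\operatorname{ch}B_s=b_s$. For $B\in\mathcal H$, each $\operatorname{Hom}(B,\nabla_y)$ is graded free over $R$, and*
$$\operatorname{ch}B=\sum_{y\in W}\operatorname{grk}\operatorname{Hom}(B,\nabla_y)\,h_y.$$

**(B)** (Elias–Williamson [EW1, Theorem 1.1].) *The indecomposable Soergel bimodule $B_x$ attached to $x\in W$ satisfies $\operatorname{ch}B_x=b_x$.*

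### 2.3. Rank one

The following standard facts come from the decomposition $R=R^s\oplus\alpha_sR^s$. The functor $M\mapsto MB_s$ is self-adjoint. There are isomorphisms
$$R_sB_s\cong B_s,\qquad R_yB_s\cong B_tR_y\quad\text{if } ys=ty,\tag{3}$$
the second because $y(R^s)=R^t$. There are bimodule maps of degree one
$$\begin{aligned}
\iota_s&:R\to B_s, & 1&\mapsto\tfrac12(\alpha_s\otimes1+1\otimes\alpha_s),\\
\mu_s&:B_s\to R, & f\otimes g&\mapsto fg,\\
\mu'_s&:B_s\to R_s, & f\otimes g&\mapsto f\,s(g).
\end{aligned}$$
We have $\mu_s\iota_s=\alpha_s$. The elements $\iota_s(1)$ and $1\otimes1$ form a left basis of $B_s$, and $\mu'_s$ sends them to $0$ and $1$. So for $y<ys$, tensoring $\iota_s$ and $\mu'_s$ with $\nabla_y$ gives an exact sequence
$$0\to\nabla_y(-1)\to\nabla_yB_s\to\nabla_{ys}\to0.\tag{4}$$
Its first map, followed by $\mathrm{id}\otimes\mu_s$, is left multiplication by $y(\alpha_s)$.

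## 3. The proof

The spaces $J(M,M')$ form an ideal of $\mathcal C$ that is stable under tensoring on the right. So the functor $M\mapsto MB_s$ descends to the quotient category $\mathcal C/J$, together with its unit and counit. This gives
$$\operatorname{Hom}_I(MB_s,M')\cong\operatorname{Hom}_I(M,M'B_s).\tag{5}$$
For $t\in I$, left multiplication by $\alpha_t=\mu_t\iota_t$ on $M$ factors through $B_tM$. Hence $\operatorname{Hom}_I(M,M')$ is an $R_I$-module, and (5) is $R_I$-linear.

Put $M^+=\bigoplus_{t\in I}B_tM(1)$, and let $\eta:M\to M^+$ have components $\iota_t\otimes\mathrm{id}_M$. The first lemma is an analogue of Higman's criterion for relative projectivity.

**Lemma 3.** *$J(M,M')$ consists of the maps that factor through $\eta$. That is,*
$$\operatorname{Hom}_I(M,M')=\operatorname{coker}\big(\eta^*:\operatorname{Hom}(M^+,M')\to\operatorname{Hom}(M,M')\big).$$

*Proof.* Maps factoring through $\eta$ lie in $J$. Conversely, let $\partial_t(g)=(g-tg)/\alpha_t$, and define
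$$\rho:B_tB_t\to B_t,\qquad f\otimes g\otimes h\mapsto f\,\partial_t(g)\otimes h.$$
Evaluating on the generator $1\otimes1$ shows that $\rho\circ(\iota_t\otimes\mathrm{id}_{B_t})=\mathrm{id}_{B_t}$. So every map $\varphi:M\to B_tX$ satisfies
$$\varphi=(\rho\otimes\mathrm{id}_X)\circ(\iota_t\otimes\mathrm{id}_{B_tX})\circ\varphi=(\rho\otimes\mathrm{id}_X)\circ(\mathrm{id}_{B_t}\otimes\varphi)\circ(\iota_t\otimes\mathrm{id}_M).\qquad\square$$

The second lemma is a well-known consequence of (A).

**Lemma 4.** *For $B\in\mathcal H$, the functor $\operatorname{Hom}(B,-)$ takes (4) to a short exact sequence.*

*Proof.* The functor is left exact. Write $\operatorname{ch}B=\sum q_wh_w$. By (A), the outer terms are free of graded ranks $vq_y$ and $q_{ys}$. The middle term is isomorphic to $\operatorname{Hom}(BB_s,\nabla_y)$. By (A) and the case $I=\varnothing$ of (2), it is free of graded rank $vq_y+q_{ys}$. Comparing dimensions in each degree gives surjectivity. $\square$

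**Proof of Theorem 2.** *The case $B=R$.* For $y\neq e$ we have $\operatorname{Hom}(R,\nabla_y)=0$. Since $B_t$ is generated by $1\otimes1$, we have $\operatorname{Hom}(B_t,R)=R\mu_t$. Lemma 3 then gives
$$\operatorname{Hom}_I(R,R)=R/(\mu_t\iota_t:t\in I)=R_I.\tag{6}$$

*From $B$ to $BB_s$.* Suppose that the theorem holds for $B$, and put $p_y=\operatorname{grk}\operatorname{Hom}_I(B,\nabla_y)$. By (5), we must show for each $y\in{}^IW$ that $\operatorname{Hom}_I(B,\nabla_yB_s)$ is free, with the graded rank $p'_y$ given by (2).

If $ys\notin{}^IW$, then $\nabla_yB_s\cong B_t\nabla_y$ for some $t\in I$, by (3). So the space is zero, as required.

The remaining elements of ${}^IW$ come in pairs $y<ys$. Apply Lemma 4 to the Soergel bimodules $B^+$ and $B$. The map $\eta^*$ is a morphism between the two resulting short exact sequences. By the snake lemma and Lemma 3, its cokernels form an exact sequence
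$$\operatorname{Hom}_I(B,\nabla_y)(-1)\xrightarrow{\ a\ }\operatorname{Hom}_I(B,\nabla_yB_s)\longrightarrow\operatorname{Hom}_I(B,\nabla_{ys})\longrightarrow0.$$
The map $a$, followed by the map induced by $\mathrm{id}\otimes\mu_s$, is multiplication by $y(\alpha_s)$ on $\operatorname{Hom}_I(B,\nabla_y)$. By hypothesis this module is free over the domain $R_I$. By (P), $y(\alpha_s)\ne0$ in $R_I$. Therefore $a$ is injective.

The middle term is thus an extension of free modules. So it is free, of graded rank $vp_y+p_{ys}=p'_y$. By (3) we have $\nabla_{ys}B_s\cong\nabla_yB_s(1)$, so $\operatorname{Hom}_I(B,\nabla_{ys}B_s)$ is free of graded rank $v^{-1}p'_y=p'_{ys}$.

*General $B$.* The theorem now holds for all Bott–Samelson bimodules. Freeness passes to shifts, sums and summands, since finitely generated graded projective $R_I$-modules are free. Both sides of the formula therefore define $\mathcal L$-linear maps $[\mathcal H]\to N$. They agree on the Bott–Samelson classes, which span $[\mathcal H]$. $\square$

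**Proof of Theorem 1.** By (B), (1) and Theorem 2,
$$n^I_{y,x}=\operatorname{grk}\operatorname{Hom}_I(B_x,\nabla_y).$$
This is the graded dimension of $\mathbb R\otimes_R\operatorname{Hom}_I(B_x,\nabla_y)$, so its coefficients are non-negative. For $I'\subseteq I$, this graded vector space is a quotient of the corresponding one for $I'$. $\square$

## 4. The categorical theorems

This section is not needed for Theorem 1. It recovers Theorems 1.2 and 3.3 of [LW].

### 4.1. The setting of [LW]

In [LW], $\mathcal H$ is the diagrammatic Hecke category [EW2] of a realization $V$ over a field of characteristic zero. The realization is assumed to have the parabolic property, which is used there in the form (P). We now allow any such $V$.

Take for $\mathcal C$ Abe's monoidal category [A1, §2]. Its objects are finitely generated graded bimodules $M$, flat on the right, with a finite decomposition
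$$M\otimes_R\operatorname{Frac}R=\bigoplus_{w\in W}M^w,\qquad mf=w(f)m\ \text{ for } m\in M^w.$$
Morphisms are the bimodule maps that respect the decompositions. If $V$ is faithful, every bimodule map does so. We use the following known facts, none of which involves $I$.

* The diagrammatic category is monoidally equivalent to the full subcategory of Soergel bimodules in $\mathcal C$ ([A1], [A2, Theorem 1.3], [H1]).
* Statement (A) holds for this subcategory [A1, §§3–4]. Abe states it for the stalk of $B$ at $y$, whose dual is $\operatorname{Hom}(B,R_y)$.
* $\mathcal H$ is Krull–Schmidt, with indecomposables $B_x(m)$, and its duality sends $B_x(m)$ to $B_x(-m)$. The object $B_x$ is a summand of $B_{\underline x}$ for every reduced word $\underline x$ of $x$, and $\operatorname{ch}B_x\in h_x+\sum_{w<x}\mathcal Lh_w$ [EW2, §6].

The maps of §2.3, the adjunction maps $R\to B_sB_s\to R$, and the map $\rho$ all respect the decompositions. Indeed, each is a map between objects supported on a pair $\{w,ws\}$, and $w$ and $ws$ act differently on $V$. So Lemma 3 and Theorem 2 hold in this setting, with the same proofs.

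The assertion of [LW] about the Kazhdan–Lusztig basis concerns the geometric realization $V_0=\bigoplus\mathbb R\alpha_s$. It is well known that (B) holds for $V_0$; we recall why. Passing from $V_0$ to the representation $V$ of §2.2 extends scalars on all Hom spaces, by the double leaves theorem [EW2, §6]. So it does not change the graded endomorphism ring of an object modulo polynomials of positive degree. In degree zero, the kernel of this reduction is nilpotent. Hence $B_x$ stays indecomposable. Its character is unchanged, and therefore equals $b_x$.

### 4.2. Categorification

The *anti-spherical category* $\mathcal N$ is the quotient of $\mathcal H$ by the morphisms factoring through sums of shifts of the $B_x$ with $x\notin{}^IW$. For $x\in{}^IW$, let $D_x$ be the image of $B_x$.

**Theorem 5** ([LW, Theorem 1.2]). *The graded morphism spaces of $\mathcal N$ are the spaces $\operatorname{Hom}_I$. The map $[B]\mapsto\pi(\operatorname{ch}B)$ is an isomorphism of right $H$-modules $[\mathcal N]\to N$. The self-dual indecomposable objects of $\mathcal N$ are the $D_x$. For the geometric realization, $[D_x]\mapsto d_x$.*

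*Proof.* By Theorem 2, $\pi(\operatorname{ch}B)$ depends only on the graded isomorphism class of $B$ in $\mathcal C/J$. For $x\in{}^IW$ we have
$$\pi(\operatorname{ch}B_x)\in n_x+\sum_{y<x}\mathcal Ln_y,\tag{7}$$
so $B_x\ne0$ in $\mathcal C/J$. If $x\notin{}^IW$, then $x$ has a reduced word beginning with a letter of $I$, so $B_x=0$ in $\mathcal C/J$.

For $B\in\mathcal H$, the object $B^+$ is zero in $\mathcal C/J$. It is therefore a sum of shifts of $B_x$ with $x\notin{}^IW$. By Lemma 3, the ideal defining $\mathcal N$ is exactly the restriction of $J$ to $\mathcal H$.

It follows that the map $[\mathcal N]\to N$ is well defined and $H$-linear. By (7), it sends the spanning family $[D_x]$ to a basis. So it is an isomorphism, and the $D_x(m)$ are pairwise non-isomorphic.

The degree zero endomorphism ring of $D_x$ is a non-zero quotient of a local ring, hence local. So the $D_x(m)$ are exactly the indecomposables. Such an object is self-dual if and only if $m=0$. The last assertion follows from (B) and (1). $\square$

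We also get a Hom formula. Let $(\,,)$ be the $\mathcal L$-bilinear form on $N$ for which the $n_y$ are orthonormal. Put $d_{\underline x}=\pi(\operatorname{ch}B_{\underline x})$.

**Corollary 6.** *For all words $\underline x$ and $\underline y$, the $R_I$-module $\operatorname{Hom}_I(B_{\underline x},B_{\underline y})$ is free of graded rank $(d_{\underline x},d_{\underline y})$.*

*Proof.* Let $\underline y=(s_1,\dots,s_m)$. By (5), the module is isomorphic to $\operatorname{Hom}_I(B_{\underline x}B_{s_m}\cdots B_{s_1},\nabla_e)$. By Theorem 2, this is free of graded rank $(d_{\underline x}b_{s_m}\cdots b_{s_1},n_e)$. By (2), each $b_s$ is self-adjoint for the form. $\square$

*Remark.* At $v=1$ this rank is, by (2), the number of anti-spherical double leaves. So the basis theorem [LW, Theorem 5.3] reduces to its easy half, that these leaves span. We neither use nor reprove that half.

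### 4.3. Localization

Let $Q$ be any localization of $R_I$ in which the roots appearing in (P) are invertible. The ring $Q_I$ of [LW] is an example. Let $\mathcal K$ be the Karoubi envelope of the category with the objects of $\mathcal C$ and the ungraded morphism spaces $Q\otimes_{R_I}\operatorname{Hom}_I$.

The category ${}_Q\mathcal N$ of [LW] is obtained from the Bott–Samelson objects by killing words that begin in $I$, extending scalars to $Q$, and adding sums and summands. By Lemma 3, it is the full subcategory of $\mathcal K$ on the summands of sums of Bott–Samelson objects. The objects $K_x$, which [LW] construct from Rouquier complexes, are simply the standard bimodules.

**Theorem 7** ([LW, Theorem 3.3]). *For $x\in{}^IW$, the image $K_x$ of $R_x$ in $\mathcal K$ lies in ${}_Q\mathcal N$. Moreover:*

1. *$K_e$ is the image of the empty word.*
2. *$K_xf=x(f)K_x$ for $f\in R$.*
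3. *$K_xB_s\cong K_x\oplus K_{xs}$ if $xs\in{}^IW$, and $K_xB_s=0$ otherwise.*
4. *$\operatorname{Hom}_{\mathcal K}(K_x,K_y)=\delta_{x,y}\,Q\cdot\mathrm{id}$.*
5. *Every object of ${}_Q\mathcal N$ is a finite sum $\bigoplus_xP_x\otimes_QK_x$, with each $P_x$ a finitely generated projective $Q$-module. The image of every object of $\mathcal N$ is a direct sum of $K_x$'s.*

*Proof.* Parts 1 and 2 hold by definition.

For part 4, we have $\operatorname{Hom}(R_x,R_y)=0$ already in $\mathcal C$ when $x\ne y$. Tensoring on the right with $R_x$ is an autoequivalence of $\mathcal C/J$. So $\operatorname{Hom}_I(R_x,R_x)=R_I$ by (6).

For part 3, the vanishing follows from (3). Suppose $xs\in{}^IW$. Define $\iota'_s:R_s\to B_s$ by $1\mapsto\frac12(\alpha_s\otimes1-1\otimes\alpha_s)$, and consider
$$(\iota_s,\iota'_s):R\oplus R_s\to B_s,\qquad(\mu_s,\mu'_s):B_s\to R\oplus R_s.$$
Evaluating on generators shows that both composites are left multiplication by $\alpha_s$. After tensoring on the left with $R_x$, both become multiplication by $x(\alpha_s)$, which is a unit of $Q$. This proves part 3.

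Every prefix of a reduced word of $x\in{}^IW$ lies in ${}^IW$. So part 3 shows inductively that $K_x\in{}_Q\mathcal N$.

Part 3 also shows that every Bott–Samelson object is a sum of $K_x$'s. By part 4, a summand of such a sum has the form $\bigoplus P_x\otimes_Q K_x$ with $P_x$ projective. For the image of $B\in\mathcal H$, the dual of $P_x$ is $Q\otimes_{R_I}\operatorname{Hom}_I(B,\nabla_x)$. This is free by Theorem 2, and hence so is $P_x$. $\square$

*Remark.* In [LW], part 5 is worded as "any object is isomorphic to a direct sum of $K_x$'s" and is deduced directly from part 3. For arbitrary objects of the Karoubi envelope, that wording is equivalent, by part 4, to the freeness of all finitely generated projective $Q$-modules. This is a property of the ring alone; it holds, for example, when $Q$ is a field or a principal ideal domain. It is not proved for general $Q_I$ in [LW] or here, and neither paper needs it.
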